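\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal{R}}
\newcommand{\TT}{\mathbf{T}^{2}}

\begin{document}

\begin{center}
{\Large\bf Radiation-Driven Inflation in Energy-Momentum Squared Gravity in Light of Planck, ACT, SPT and BICEP/Keck}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask whether energy-momentum squared gravity can inflate without an inflaton. In the theory $R-\zeta\,\TT$, where this was first proposed, and in every theory $R-g(\TT)$, stable inflation driven by a barotropic fluid cannot end. We show that a coupling $F(\TT)R$ removes this obstruction. We derive the exact quadratic action for radiation in this class. It has one scalar mode, which travels at the speed of light at short wavelengths. We then give a closed-form model in which radiation alone drives inflation, free of ghosts and gradient instabilities, and passes smoothly into the radiation era of general relativity. For $0.5\le m\le0.8$, where $m$ is an exponent in the action, the model gives $0.968\lesssim n_s\lesssim0.973$ and $0.009<r<0.022$ at leading order in slow roll, in agreement with current data. It also predicts $1.0<r/|n_T|<1.5$, in place of the usual value $8$. The analysis is linear and treats radiation as an ideal fluid at all densities.
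\end{abstract}

\section{Introduction}

Inflation explains the flatness and homogeneity of the universe and supplies its primordial perturbations. Most models achieve this with a new scalar field, which must later decay into radiation. It is therefore of interest whether a modified coupling of radiation to gravity can do the same work.

One candidate is energy-momentum squared gravity (EMSG), whose Lagrangian $f(R,\TT)$ depends on $\TT=T_{\mu\nu}T^{\mu\nu}$~\cite{KK,RS,BB}. Unlike the trace of $T_{\mu\nu}$, this scalar does not vanish for radiation. Faraji, Rashidi and Nozari~\cite{FRN} studied $f=R-2\Lambda-\zeta\TT$ with radiation and no scalar field, and reported viable inflation for $0<\zeta\le2.1\times10^{-5}$. They used slow-roll formulas for the spectra and did not derive the perturbation equations. Hosseini Mansoori et al.~\cite{HM} questioned the stability of that model. They obtained stable inflation in EMSG, but with a scalar inflaton. Dunsby et al.~\cite{DCB} noted that radiation in the quadratic theory has effective equation of state $1/3$. In general relativity (GR), inflation driven by a barotropic fluid is known to need a separate mechanism to end it~\cite{CFNS}.

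The data have also changed. Planck2018 gave $n_s=0.9649\pm0.0042$~\cite{Planck}. The combination of Planck, ACT, SPT and BICEP/Keck (SPA+BK) gives $n_s=0.9682\pm0.0032$ and $r<0.034$ at $95\%$ CL. Adding DESI gives $n_s=0.9728\pm0.0029$ and $r<0.035$~\cite{Bal}.

In this paper we construct what is, to our knowledge, the first model of EMSG inflation without an inflaton that is linearly stable, ends gracefully and fits these data. Three ingredients come from earlier work. Couplings of a fluid to curvature through its number density were studied in Ref.~\cite{BL}. The need for a diluting medium to have a Lagrangian that depends only weakly on its density is familiar from solid inflation~\cite{ENW}. Finally, our scalar sector can be written with a cuscuton~\cite{ACG}. Quadratic actions rational in the wavenumber, and a reduced $r$, are known for an inflaton accompanied by such a field~\cite{BKG,IIKS,BGM}. Here both fields arise from the radiation itself.

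Section 2 sets up the action. Section 3 shows why the theory of Ref.~\cite{FRN} must be enlarged and solves the background equations. Section 4 derives the perturbations. Section 5 presents the model and compares it with the data, and section 6 concludes. We set $8\pi G=1$.

\section{The Setup of $f(R,\TT)$ Gravity}

We take the action
\begin{equation}
S=\frac12\int\sqrt{-g}\,f(R,\TT)\,d^4x+S_M ,
\end{equation}
with Brown's action~\cite{Brown} for an isentropic fluid,
\begin{equation}
S_M=\int\Big[-\sqrt{-g}\,\rho(n)+J^\mu\big(\partial_\mu\vartheta+\beta_I\partial_\mu\varphi^I\big)\Big]d^4x,
\qquad n=\frac{|J|}{\sqrt{-g}} .
\end{equation}
Here $|J|=(-g_{\mu\nu}J^\mu J^\nu)^{1/2}$ and $u^\mu=J^\mu/|J|$. The field $\vartheta$ enforces $\partial_\mu J^\mu=0$, and $\beta_I,\varphi^I$ describe vorticity. The choice of fluid action is part of the definition of a non-minimally coupled theory~\cite{BJA}. We vary the full action, so we keep the second metric derivative of the matter Lagrangian that is often discarded~\cite{Ak}.

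For radiation $\rho\propto n^{4/3}$, and $\TT=\rho^2+3p^2=\frac43\rho^2$ holds off shell. Every Lagrangian linear in $R$ can then be written as
\begin{equation}\label{f}
f=F(\rho)\,R+2\rho-2W(\rho),\qquad \rho=\tfrac12\sqrt{3\TT}.
\end{equation}
GR is the case $F=1$, $W=\rho$.

We pass to the Einstein frame $\hat g_{\mu\nu}=Fg_{\mu\nu}$ at fixed $J^\mu$. The number density becomes $\nu=n/F^{3/2}$, and we define
\begin{equation}
\hat\rho=\rho/F^2\propto\nu^{4/3}.
\end{equation}
We require $F>0$ and $d\hat\rho/d\rho>0$, so that the transformation is algebraic and invertible. The action becomes
\begin{equation}
S=\int\sqrt{-\hat g}\Big[\tfrac12\hat R-\tfrac12(\partial\chi)^2-U\Big]d^4x
+\int J^\mu\big(\partial_\mu\vartheta+\beta_I\partial_\mu\varphi^I\big)d^4x ,
\end{equation}
where $\chi=\sqrt{3/2}\,\ln F$ and $U=W/F^2$ are fixed functions of $\nu$.

It is convenient to treat $\nu$ as independent by adding $\lambda(\sqrt{-\hat g}\,\nu-|J|)$ to the Lagrangian, with norms now taken in $\hat g$. Varying $J^\mu$ gives
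\begin{equation}\label{u}
\lambda u_\mu=-\partial_\mu\vartheta-\beta_I\partial_\mu\varphi^I .
\end{equation}
For irrotational flow this implies $\lambda^2=-(\partial\vartheta)^2$, and the terms containing $J^\mu$ cancel. We are left with
\begin{equation}\label{cusc}
S=\int\sqrt{-\hat g}\Big[\tfrac12\hat R-\tfrac12\big(\partial\chi(\nu)\big)^2-U(\nu)+\nu\sqrt{-(\partial\vartheta)^2}\Big]d^4x ,
\end{equation}
where the root has the sign of $\lambda$. The last term has the cuscuton form. We use this action for the background and for scalar perturbations.

\section{Cosmology in $f(R,\TT)$ Gravity}

We consider a flat FRW universe. The quantities $a$, $t$ and $H$ refer to the Einstein frame, a prime denotes $d/dN$ with $N=\ln a$, and $\epsilon=-H'/H$.

First let $f=R-g(\TT)$, with any barotropic fluid. Whether or not the second derivative of the matter Lagrangian is kept, the field equations are those of GR with an effective barotropic fluid~\cite{Ak}. Its sound speed is given by $c_s^2=dp_{\rm eff}/d\rho_{\rm eff}$, and absence of ghosts and gradient instabilities requires $\epsilon>0$ and $c_s^2\ge0$. From $\epsilon=\frac32(1+p_{\rm eff}/\rho_{\rm eff})$ and $\rho_{\rm eff}'=-2\epsilon\rho_{\rm eff}$ we obtain
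\begin{equation}\label{nogo}
\epsilon'=\epsilon\,(2\epsilon-3-3c_s^2).
\end{equation}
On a stable solution $\epsilon$ therefore decreases whenever $\epsilon<3/2$. Once inflation has begun, it never ends. This is the obstruction of Ref.~\cite{CFNS}, and it holds for every function $g$.

The model of Ref.~\cite{FRN} falls in this class. Its Friedmann equations correspond to
\begin{equation}
\rho_{\rm eff}=\Lambda+\rho-\tfrac{\zeta}{2}(\rho^2+8\rho p+3p^2),\qquad
p_{\rm eff}=-\Lambda+p-\tfrac{\zeta}{2}(\rho^2+3p^2).
\end{equation}
For $p=\rho/3$ we have $p_{\rm eff}+\Lambda=(\rho_{\rm eff}-\Lambda)/3$, as in Ref.~\cite{DCB}. Hence $3H^2=\Lambda+{\rm const}/a^4$ for every $\zeta$, and the second slow-roll parameter is $\epsilon'/\epsilon=2\epsilon-4$. Its modulus exceeds $2$ whenever $\epsilon<1$. There is neither slow roll nor an exit, so the range of $\zeta$ reported in Ref.~\cite{FRN} does not give viable inflation.

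We now let $F$ vary, and define
\begin{equation}\label{defs}
A=\tfrac12\chi'^2=\tfrac34\big[(\ln F)'\big]^2,\qquad B=3-A,\qquad D=\epsilon-A,\qquad h=\nu\dot\vartheta .
\end{equation}
Varying (\ref{cusc}) with respect to $\vartheta$, the lapse and the scale factor gives
\begin{equation}\label{bg}
\hat\rho\propto a^{-4},\qquad BH^2=U,\qquad h=2H^2D .
\end{equation}
The equation for $\nu$ follows from the Bianchi identity. The first two equations fix $H(a)$, and the third determines $\dot\vartheta$.

These equations can be inverted. Take any history $H(N)$ with $\epsilon>0$, any function with $0<A(N)<\min(\epsilon,3)$, and $\hat\rho\propto e^{-4N}$. Set
\begin{equation}\label{rec}
(\ln F)'=-2\sqrt{A/3},\qquad \rho=F^2\hat\rho,\qquad W=F^2BH^2 .
\end{equation}
Both $\rho$ and $\hat\rho$ are strictly decreasing in $N$. Thus (\ref{rec}) defines an admissible Lagrangian (\ref{f}), and the chosen history solves (\ref{bg}).

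\section{Perturbations and Stability}

We choose the gauge $\delta\nu=0$, with lapse $1+\alpha$, a gradient shift $s^i$, spatial metric $\gamma_{ij}=a^2e^{2\R}\delta_{ij}$ and $\delta\vartheta=\dot\vartheta\,v$. Since $\delta F=0$, the curvature perturbation $\R$ is the same in both frames. The Lagrangian density of (\ref{cusc}) is $\sqrt\gamma$ times
\begin{align}
&(1+\alpha)\Big(\tfrac12R^{(3)}-U\Big)+\frac{\mathcal E_{ij}\mathcal E^{ij}-\mathcal E^2+2AH^2}{2(1+\alpha)}\nonumber\\
&\qquad+\nu\sqrt{(\partial_t\vartheta-s^i\partial_i\vartheta)^2-(1+\alpha)^2\gamma^{ij}\partial_i\vartheta\,\partial_j\vartheta},
\end{align}
where $\mathcal E_{ij}=\frac12\dot\gamma_{ij}-\nabla_{(i}s_{j)}$.

We expand to second order. After the term $-6a^3H\dot\R e^{3\R}$ is integrated by parts, the terms that depend on undifferentiated $\R$ alone are proportional to $3H^2+2\dot H+AH^2-U+h$, which vanishes by (\ref{bg}). Because $a^3\nu$ is constant, $3a^3\nu\R\,\delta\dot\vartheta$ integrates to $-3a^3hv\dot\R$. With $\sigma=\partial_is^i$, a mode of wavenumber $k$ has
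\begin{align}
\frac{\mathcal L_2}{a^3}={}&-3\dot\R^2+6H\alpha\dot\R-BH^2\alpha^2+\frac{k^2}{a^2}\Big(\R^2+2\alpha\R-\tfrac12hv^2\Big)\nonumber\\
&+\sigma\big(2\dot\R-2H\alpha+hv\big)-3hv\dot\R .
\end{align}

Let $x=k/(aH)$ and $w=hv/(2H)$. The constraint imposed by $\sigma$ is $\alpha=\R'+w$. We substitute it and integrate the term $2x^2\R\R'$ by parts, which turns it into $-(1+\epsilon)x^2\R^2$. This gives
\begin{equation}
S_2=\int dN\,a^3H\Big[A\R'^2-\epsilon x^2\R^2-2w\,(B\R'-x^2\R)-w^2\Big(B+\frac{x^2}{D}\Big)\Big].
\end{equation}
The field $w$ is auxiliary, so there is exactly one scalar mode. Define
\begin{equation}
E=BD,\quad \Delta=x^2+E,\quad \Gamma=Ax^2+3E,\quad K=\frac{\Gamma}{\Delta},\quad Q=\frac{Ex^2}{\Delta}.
\end{equation}
Eliminating $w$ adds $D(B\R'-x^2\R)^2/\Delta$ to the first two terms, and we find
\begin{equation}\label{S2a}
S_2=\int dN\,a^3H\Big[K\R'^2-2Q\R\R'-(Ax^2+DQ)\R^2\Big].
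\end{equation}
We integrate the mixed term by parts, using $Q'=[E'x^4-2(1-\epsilon)E^2x^2]/\Delta^2$. The result is
\begin{equation}\label{S2}
S_2=\int dN\,a^3H\big[K\R'^2-\Omega\,\R^2\big],\qquad
\Omega=\frac{x^2\,(Ax^4-\Sigma x^2-E^2)}{\Delta^2},
\end{equation}
where
\begin{equation}
\Sigma=E\,(3-2\epsilon-A)+E' .
\end{equation}
No slow-roll approximation has been made.

Suppose $0<A<3$. If $D>0$, then $K>0$ for every $k$. If $D<0$, then $K<0$ just above $x^2=-E$, and there is a ghost. At short wavelengths $K\to A$ and $\Omega/x^2\to A$. Hence the scalar mode is free of ghosts and has unit sound speed at short wavelengths when
\begin{equation}\label{cond}
0<A<\epsilon ,
\end{equation}
whatever the value of $\epsilon'$. This is how the coupling evades (\ref{nogo}). Every Lagrangian built by (\ref{rec}) satisfies the condition.

As a check, set $A=0$. Then $\Omega/(Kx^2)\to-\Sigma/(9\epsilon)=-1+\frac23\epsilon-\frac13\epsilon'/\epsilon$ at large $x$, which is the $c_s^2$ of (\ref{nogo}). For $D\to0$ we recover the action of a canonical inflaton.

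For long wavelengths the first-order form is more useful. With $\Pi=(K\R'-Q\R)/x^2$, the equation of motion from (\ref{S2a}) is
\begin{equation}\label{first}
\R'=\frac{x^2}{\Gamma}\,(E\R+\Delta\Pi),\qquad
\Pi'=-\Big(1+\epsilon+\frac{Ex^2}{\Gamma}\Big)\Pi-\Big(A+\frac{3ED}{\Gamma}\Big)\R .
\end{equation}

Tensor modes do not perturb $\nu$, $\vartheta$ or $\det\gamma$. They have the GR action in the Einstein frame, so their spectrum is $\mathcal P_T=2H^2/\pi^2$.

For vector modes, $\beta_I$ and $\varphi^I$ are constant along the flow, so by (\ref{u}) the transverse part of $\lambda u_i$ is constant in time. The inertia of the fluid is $h=\lambda\nu>0$. The transverse velocity scales as $1/(a^4h)$, and the metric perturbation it sources decays as $a^{-2}$.

\section{Inflation and Observational Viability of $f(R,\TT)$ Gravity}

Let $M$ be a mass scale, $0<m\le1$ and $0<c<1$. We define the Lagrangian (\ref{f}) through a parameter $y>0$ by
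\begin{equation}\label{model}
\begin{gathered}
F=\exp\Big(m\sqrt{2cy/3}\Big),\qquad \tfrac12\sqrt{3\TT}=M^4F^2\,(ye^y)^m,\\
W=M^4F^2y^m\Big[1-\frac{2cy}{3(1+y)^2}\Big].
\end{gathered}
\end{equation}
As $y$ increases, $\TT$ increases from $0$ to $\infty$, so $f$ is smooth for all $\TT>0$. For $\rho\ll M^4$ we have $F\to1$ and $W/\rho\to1$, and GR is recovered.

The law $\hat\rho=M^4(ye^y)^m\propto a^{-4}$ gives $y'=-4y/[m(1+y)]$. Equations (\ref{defs}) and (\ref{bg}) then give the exact solution
\begin{equation}\label{sol}
3H^2=M^4y^m,\quad \epsilon=\frac{2}{1+y},\quad \epsilon'=\frac{\epsilon^2(2-\epsilon)}{m},\quad A=c\,\epsilon\Big(1-\frac\epsilon2\Big).
\end{equation}
This is the only expanding flat FRW solution. The parameter $\epsilon$ rises monotonically from $0$ to $2$. Inflation ends at $y=1$, and the universe enters the radiation era with no need for reheating. The original frame also inflates for $y>1$: its comoving Hubble rate is $aH(1+\sqrt{A/3})$, and both factors increase while $\epsilon<1$.

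We next check stability over the whole history. We have $A\le c/2$ and $D=\epsilon(1-c+c\epsilon/2)>0$, so there is no ghost. Since $D$ increases and $\epsilon<2$, the product $a^4h$ increases, and vector modes do not grow.

To bound $\Omega$, note that $E\le3\epsilon\le6$ and
\begin{equation}
\frac{dE}{d\epsilon}=B(1-c+c\epsilon)+c(\epsilon-1)D\le8,\qquad
0<\epsilon'=\frac{2\epsilon A}{cm}\le\frac{4A}{cm}.
\end{equation}
For $x^2\ge42$ it follows that
\begin{equation}
\Sigma+\frac{E^2}{x^2}\le E\Big(\frac{22}{7}-2\epsilon\Big)+\frac{32A}{cm}.
\end{equation}
The first term on the right is negative for $\epsilon>11/7$. Otherwise, $E\le6A/[c(2-\epsilon)]$ shows that it is at most $66A/(7c)$. The right side is thus less than $42A/(cm)$, and
\begin{equation}\label{band}
\Omega>0\quad\text{at all times, for all}\quad x^2\ge\frac{42}{cm}.
\end{equation}
There is no gradient instability during inflation, at the exit or afterwards. For the parameters used below, (\ref{band}) covers all $x>13$. At late times $E\to6$ and $\Sigma\to-6$, so sub-Hubble modes with $Ax^2\ll1$ have the usual $c_s^2=1/3$.

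The perturbation $\R$ is conserved outside the horizon, even through the exit. In (\ref{first}) we have $0<A+3ED/\Gamma\le\epsilon$, and $\epsilon'>0$. Therefore $|\Pi|/\epsilon$ is bounded by its decaying initial value plus $\sup|\R|$. Moreover,
\begin{equation}
\frac{E}{\Gamma}\le\frac13,\qquad
\frac{\epsilon\Delta}{\Gamma}\le\frac{\epsilon x^2}{3E}+\frac\epsilon3\le\frac{2x^2}{15(1-c)}+\frac23 ,
\end{equation}
where we used $E\ge\frac52(1-c)\epsilon$. Hence $\R'=O(x^2)$ uniformly in time for $x\le1$.

We now compute the spectrum at leading order in slow roll. For $y\gg1$ the ratio $3E/A$ tends to the constant
\begin{equation}
b=9(1-c)/c .
\end{equation}
For $x^2\gg\epsilon$ we then have $K\simeq A(x^2+b)/x^2$ and $\Omega\simeq A(x^2-b)$, and the mode equation is
\begin{equation}\label{ode}
\frac{d}{dx}\Big(\frac{x^2+b}{x^4}\frac{d\R}{dx}\Big)+\frac{x^2-b}{x^4}\,\R=0 .
\end{equation}
Its solutions freeze in the range $\epsilon\ll x^2\ll1$, and the conservation law just proved takes over from there.

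At large $x$ the field $a\sqrt{2A}\,\R$ is canonically normalized. The Bunch--Davies mode is therefore $\R_k=H\hat\R(x)/\sqrt{4Ak^3}$, where $\hat\R$ solves (\ref{ode}) and $\hat\R\simeq xe^{ix}$ as $x\to\infty$. This gives
\begin{equation}\label{P}
\mathcal P_\R=G(b)\,\frac{H^2}{8\pi^2A}\bigg|_{k=aH},\qquad G(b)=|\hat\R(0)|^2 .
\end{equation}
The factor $G$ does not depend on $k$, so it does not affect the tilt.

Put $N_*=my_*/4$, where a star marks horizon crossing of the pivot scale $k_*=0.05\,{\rm Mpc}^{-1}$. To leading order, $\epsilon=m/(2N_*)$, $H^2/A\propto N_*^{1+m}$ and $dN_*/d\ln k=-1$. Hence
\begin{equation}\label{obs}
n_s=1-\frac{1+m}{N_*},\quad \alpha_s=-\frac{1+m}{N_*^2},\quad n_T=-\frac{m}{N_*},\quad r=\frac{8cm}{G\,N_*}.
\end{equation}
From now on we take $c=9/11$, for which $b=2$. We prove in the Appendix that
\begin{equation}\label{G}
4.4<G(2)<6.2 .
\end{equation}

The number $N_*$ is not free, because the fluid that drives inflation becomes the radiation of the hot big bang. A standard later history gives $\hat\rho\,a^4=3q\,\Omega_rH_0^2$, with $a_0=1$. The factor $q\simeq0.39$ accounts for the later annihilation of Standard Model species. Using $a_*=k_*/H_*$,
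\begin{equation}\label{match}
e^{4N_*}=\frac{\hat\rho_*}{3H_*^2}=\frac{q\,\Omega_rH_0^2\,H_*^2}{k_*^4},\qquad H_*^2=\frac{\pi^2}{2}\,rA_s .
\end{equation}
We insert $\Omega_rH_0^2=4.65\times10^{-12}\,{\rm Mpc}^{-2}$, $A_s=2.1\times10^{-9}$ and $k_*=1.31\times10^{-58}$ in reduced Planck units. The result is
\begin{equation}
N_*\simeq55.7+\tfrac14\ln(r/0.012).
\end{equation}

\begin{table}[ht]
\caption{\small Predictions for $c=9/11$ and $N_*=55.7$. The intervals for $r$ come from (\ref{G}) and do not include slow-roll corrections, of relative order $1/N_*$. The last three columns give the offset of $n_s$ from the measured value, in standard deviations.}
\begin{center}\small
\begin{tabular}{cccccccc}
\hline\hline
$m$ & $n_s$ & $10^4\alpha_s$ & $n_T$ & $r$ & Planck2018 & SPA+BK & +DESI\\
\hline
$1/3$ & $0.9761$ & $-4.3$ & $-0.006$ & $0.006$--$0.009$ & $2.7$ & $2.5$ & $1.1$\\
$1/2$ & $0.9731$ & $-4.8$ & $-0.009$ & $0.009$--$0.014$ & $1.9$ & $1.5$ & $0.1$\\
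$2/3$ & $0.9701$ & $-5.4$ & $-0.012$ & $0.012$--$0.018$ & $1.2$ & $0.6$ & $-0.9$\\
$1$ & $0.9641$ & $-6.4$ & $-0.018$ & $0.018$--$0.027$ & $-0.2$ & $-1.3$ & $-3.0$\\
\hline
\end{tabular}
\end{center}
\end{table}

Table 1 compares these predictions with the published constraints. Every entry obeys the bound on $r$. The tilt lies within two standard deviations of all three data sets for
\begin{equation}
0.5\le m\le0.8 .
\end{equation}
In this range $0.009<r<0.022$, and the observed amplitude fixes $M\approx(4\text{--}5)\times10^{15}\,$GeV. Equations (\ref{obs}) and (\ref{G}) also give a relation that is independent of $m$ and $N_*$,
\begin{equation}
1.0<\frac{r}{|n_T|}=\frac{8c}{G}<1.5 .
\end{equation}
This distinguishes the model from canonical single-field inflation, where the ratio is $8$.

\section{Conclusion}

We have studied inflation without an inflaton in energy-momentum squared gravity. If $\TT$ does not couple to curvature, stable inflation driven by a barotropic fluid cannot end. This excludes the model of Ref.~\cite{FRN}. With a coupling $F(\TT)R$, radiation can produce any Einstein-frame history with decreasing Hubble rate, with no ghost and with luminal short-wavelength sound. The model (\ref{model}) inflates, exits into the standard radiation era, and is free of ghosts and gradient instabilities throughout. Its spectra follow from its own quadratic action and fit current data.

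The result has three limitations. First, the function (\ref{model}) is constructed rather than derived from a microscopic theory. At high density it cancels almost all of the bare energy $\rho$, which is far above the Planck density at horizon crossing, although $H_*\approx3\times10^{13}\,$GeV. By (\ref{match}), a hierarchy of this size occurs whenever conserved radiation inflates at such a scale and then becomes the hot big bang. Second, we treat the radiation as an ideal fluid with $p=\rho/3$ whose sound waves start in their vacuum state. Thermal noise and viscosity are not included. Third, the analysis is linear. We have not computed the bispectrum, the strong-coupling scale, or the amplitude of the very short modes that are near the horizon at the exit.

Within these assumptions, radiation in $f(R,\TT)$ gravity gives observationally viable inflation. For $c=9/11$ the predicted $r$ is large enough for the next generation of $B$-mode experiments to test.

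\section*{Appendix}

Here we prove (\ref{G}). Let $z^2=(x^2+b)/x^4$. At $x=0$, equation (\ref{ode}) has an even solution $1-x^2/6+\dots$ and an odd solution $\R_5=x^5/(5b)+\dots$. The Wronskian $z^2(\hat\R\,\partial_x\R_5-\R_5\,\partial_x\hat\R)$ is constant, and at $x=0$ it equals $\hat\R(0)$. At infinity $z\hat\R\to e^{ix}$, so its modulus is the amplitude $C_\infty$ with which $\psi=z\R_5$ oscillates. Thus $G=C_\infty^2$.

The function $\psi$ satisfies
\[
\frac{d^2\psi}{dx^2}+\Big(1-\frac{6}{x^2}-V\Big)\psi=0,\qquad
V=\frac{2b-4}{x^2+b}+\frac{b}{(x^2+b)^2},
\]
with $\psi\simeq x^3/(5\sqrt b)$ near zero. For $b=2$ we have $V=2/(x^2+2)^2>0$.

When $V=0$, the solutions are given by spherical Bessel functions,
\[
xj_2(x)=\sqrt P\sin\theta,\qquad -xy_2(x)=\sqrt P\cos\theta,\qquad P=1+\frac3{x^2}+\frac9{x^4},
\]
where $d\theta/dx=1/P$ and $\theta(0)=0$. Since $1/P\le x^4/9$, we have $\theta\le x^5/45$. The first zero of $y_2$ is $3.96$, so $\theta<\pi/2$ for $x\le\pi$.

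Write $\psi=C\sqrt P\sin\Theta$. Variation of constants gives
\[
\frac{d\ln C}{dx}=VP\sin\Theta\cos\Theta,\qquad
\frac{d\Theta}{dx}=\frac1P-VP\sin^2\Theta .
\]
Because $xj_2\simeq x^3/15$, the initial values are $C(0)=3/\sqrt2$ and $\Theta(0)=0$. The phase $\Theta$ is positive near the origin and cannot cross zero downwards, so $0<\Theta\le\theta$. We also need
\[
\tfrac12VP=\frac{1}{x^4}\Big[1+\frac{5-x^2}{(x^2+2)^2}\Big],
\]
which is at most $37/(36x^4)$ for $x\ge2$, and at most $1/x^4$ for $x\ge\pi$.

For the upper bound we use $\sin\Theta\cos\Theta\le x^5/45$ on $[0,2]$, and $\sin\Theta\cos\Theta\le\frac12$ beyond. With $s=x^2$,
\[
\ln\frac{C_\infty}{C(0)}\le\frac1{45}\int_0^4\frac{s^2+3s+9}{(s+2)^2}\,ds+\frac{37}{36}\int_2^\infty\frac{dx}{x^4}
=\frac{19/3-\ln3}{45}+\frac{37}{864}<0.16 .
\]
For the lower bound, $\sin\Theta\cos\Theta\ge0$ on $[0,\pi]$, and so
\[
\ln\frac{C_\infty}{C(0)}\ge-\int_\pi^\infty\frac{dx}{x^4}=-\frac{1}{3\pi^3}.
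\]
Therefore $4.4<\frac92e^{-2/(3\pi^3)}\le G(2)<\frac92e^{0.32}<6.2$.

\end{document}
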